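\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\qt}{\mathcal{A}_\theta}
\newcommand{\Hm}{\mathscr{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\CDN}{\mathsf{D}}
\newcommand{\inner}[3]{\left\langle #1,#2\right\rangle_{#3}}
\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorem-definition}[theorem]{Theorem-Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
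\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\begin{document}

\title[D-norms on Heisenberg modules from the trace]{A short proof that Heisenberg modules are metrized quantum vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L89, 46L08, 58B34.}
\keywords{Noncommutative metric geometry, D-norms, Hilbert modules, Heisenberg modules, quantum tori.}

\begin{abstract}
Latr\'emoli\`ere proved that the canonical connection on a Heisenberg module over a quantum $2$-torus makes it a metrized quantum vector bundle. We give a short proof. A positive element of a quantum torus with bounded Lipschitz seminorm and small trace has small norm, and this reduces the compactness of the unit ball of the D-norm to the Kolmogorov--Riesz theorem in $L^2(\R)$. We also show that the original statement needs a correction when the norm chosen on $\R^2$ is not invariant under a quarter turn, and we prove the corrected statement for every norm.
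\end{abstract}

\maketitle

\section{Introduction}

Noncommutative metric geometry regards a C*-algebra with a suitable seminorm as an algebra of functions over a compact metric space \cite{Rieffel98}. Latr\'emoli\`ere extended this point of view to Hilbert modules in \cite{LatMod}, where he introduced metrized quantum vector bundles and a Gromov--Hausdorff distance between them. Among the central examples are the Heisenberg modules of Connes \cite{Connes80} over quantum $2$-tori. That they fit in this framework is the main result of \cite{LatHeis}, and it is the starting point of the convergence theorem of \cite{LatConv}. The present paper gives an elementary proof of this result.

We first fix some terminology.

\begin{notation}
We write $\norm{\cdot}{E}$ for the norm of a normed space $E$, and $\Re a$, $\Im a$ for the real and imaginary parts of an element $a$ of a C*-algebra. Inner products are linear in their first variable.
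\end{notation}

\begin{convention}
Seminorms may take the value $\infty$, and $0\cdot\infty=0$. The domain of a seminorm is the subspace where it is finite.
\end{convention}

\begin{definition}
A \emph{Leibniz quantum compact metric space} $(\A,\Lip)$ consists of a unital C*-algebra $\A$ and a densely defined, lower semicontinuous seminorm $\Lip$ on its self-adjoint part, subject to three conditions. The kernel of $\Lip$ is $\R1$. Both $\Lip(\Re(ab))$ and $\Lip(\Im(ab))$ are at most $\norm{a}{\A}\Lip(b)+\Lip(a)\norm{b}{\A}$. Finally, the distance $(\varphi,\psi)\mapsto\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}$ induces the weak* topology on the states of $\A$.
\end{definition}

\begin{definition}[{\cite[Definition 3.8]{LatMod}}]\label{qvb-def}
We call $(\mathscr{M},\inner{\cdot}{\cdot}{\mathscr{M}},\CDN,\A,\Lip)$ a \emph{Leibniz metrized quantum vector bundle} if:
\begin{enumerate}
\item $(\A,\Lip)$ is a Leibniz quantum compact metric space,
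\item $(\mathscr{M},\inner{\cdot}{\cdot}{\mathscr{M}})$ is a left Hilbert $\A$-module,
\item $\CDN$ is a densely defined norm on $\mathscr{M}$ which dominates $\norm{\cdot}{\mathscr{M}}$, and whose closed unit ball is compact for $\norm{\cdot}{\mathscr{M}}$,
\item $\CDN(a\xi)\leq(\norm{a}{\A}+\Lip(a))\CDN(\xi)$ for all self-adjoint $a\in\A$ and all $\xi\in\mathscr{M}$,
\item $\max\left\{\Lip(\Re\inner{\xi}{\omega}{\mathscr{M}}),\Lip(\Im\inner{\xi}{\omega}{\mathscr{M}})\right\}\leq2\CDN(\xi)\CDN(\omega)$ for all $\xi,\omega\in\mathscr{M}$.
\end{enumerate}
\end{definition}

The substance of the theorem lies in Condition (3). A Heisenberg module is a space of square integrable functions, but its norm is stronger than the $L^2$ norm and is hard to compute. In \cite{LatHeis}, a series of $\ell^1$ estimates gives the strong continuity of the Heisenberg group action, and thence the density of the domain of $\CDN$. Compactness is then obtained from Weyl operators with radial symbols, which are approximated by finite rank operators using Thangavelu's theorem on the Ces\`aro summability of Laguerre expansions in $L^1$.

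Later work suggests a second route, although we have not seen it written out for these modules. One constructs a finite module frame of smooth vectors \cite{Rieffel88,Luef09}, embeds the module in a free one, and imports the total boundedness of Lipschitz balls from the base algebra. This is the method of Kaad and Kyed \cite[Theorem 2.20]{KaadKyed} and Kaad \cite[Theorem 3.8]{Kaad}; see also \cite{Huang} for free modules over quantum tori.

Our proof of Condition (3) needs no special functions, approximation operators or frames. Nor does it use that the module is finitely generated, or any compactness property of the base algebra. It rests on the fact that a positive element dominates a multiple of the unit after averaging over the torus. Precisely, for $a\geq0$ and $r>0$ we have
\begin{equation*}
\|a\|\leq r\Lip(a)+C_r\,\tau(a),
\end{equation*}
where $\tau$ is the canonical trace. Taking $a=\inner{\xi}{\xi}{}$ shows that, in the unit ball of $\CDN$, every $L^2$-Cauchy sequence is Cauchy for the module norm. Only a textbook question about $L^2(\R)$ remains. The density of the domain is also proved in $L^2$, by the fundamental theorem of calculus.

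Several ingredients are borrowed. The covariance relations and the Leibniz computations, which we reprove, are those of \cite{LatHeis}. The embedding of the module in $L^2$ and the description of its norm as a Bessel bound are known in Gabor analysis \cite{AustadLuef,AustadEnstad}. Averaging over a small neighborhood of the identity comes from \cite{Rieffel98}. For functions on a torus, the inequality above is an elementary case of the Gagliardo--Nirenberg inequalities, and its use to improve a compactness statement is classical. Jekel and Landry \cite{JekelLandry} also pass from $L^2$ compactness to norm compactness, for Lipschitz balls arising from semigroups. Our contribution is to see that these remarks suffice.

One point in the original statement requires care. In \cite[Theorem 6.11]{LatHeis}, a single arbitrary norm on $\R^2$ defines both $\CDN$ and $\Lip$. However, the two underlying actions of $\R^2$ are related by the quarter turn $(x,y)\mapsto(y,-x)$, which need not be an isometry. Theorem \ref{main-thm} gives the original statement verbatim for all norms invariant under the quarter turn, such as the $\ell^r$ norms. For any other norm, it gives Conditions (1)--(3) verbatim, and Conditions (4) and (5) up to an explicit constant. That constant disappears if the norm is turned in one of the two definitions. Proposition \ref{counter-prop} shows that, without such a correction, the original statement is false for some norms.

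Section 2 recalls the objects involved. Section 3 treats the Schr\"odinger representation, Section 4 the Leibniz inequalities, and Section 5 proves compactness and concludes. We quote only the construction of the module, Rieffel's theorem on the base space (used for Condition (1) alone), and the Kolmogorov--Riesz theorem.

\section{Background on Heisenberg modules and their norms}

For $\theta\in\R$, let $\mathrm{e}_\theta((x_1,y_1),(x_2,y_2))=\exp(i\pi\theta(x_2y_1-x_1y_2))$. The \emph{quantum $2$-torus} $\qt$ is the universal C*-algebra generated by unitaries $(\delta_k)_{k\in\Z^2}$ with $\delta_j\delta_k=\mathrm{e}_\theta(j,k)\delta_{j+k}$. It carries the strongly continuous \emph{dual action} of $\T^2$, given by $\beta^t\delta_{n,m}=t_1^nt_2^m\delta_{n,m}$, and the tracial state $\tau$ which vanishes at $\delta_k$ for all $k\neq0$. If $\mu$ is the Haar probability measure of $\T^2$, then
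\begin{equation}\label{average-eq}
\int_{\T^2}\beta^t(a)\,d\mu(t)=\tau(a)1\qquad(a\in\qt),
\end{equation}
as one sees on the generators. In particular, $\beta$ is ergodic and $\tau$ is faithful.

The following data are fixed for the whole paper.

\begin{hypothesis}\label{hyp}
Let $p\in\Z$, let $q\geq1$ be an integer, and let $d$ be a positive multiple of $q$. Let $\theta\in\R$ be such that $\eth=\theta-\frac pq\neq0$. Let $\Sch$ be the space of Schwartz functions in $L^2=L^2(\R,\C^d)$. The norm and inner product of $L^2$ are denoted by $\norm{\cdot}{2}$ and $\inner{\cdot}{\cdot}{2}$.
\end{hypothesis}

The \emph{Schr\"odinger representation} is given, for $z=(x,y)\in\R^2$, by the unitaries
\begin{equation*}
(\sigma^z\xi)(s)=\exp(i\pi\eth xy+2i\pi sx)\,\xi(s+\eth y)
\end{equation*}
of $L^2$. They preserve $\Sch$ and satisfy $\sigma^z\sigma^{z'}=\mathrm{e}_\eth(z,z')\sigma^{z+z'}$. Let $\rho$ be the $\mathrm{e}_{p/q}$-projective representation of $\Z^2$ on $\C^d$ made of $d/q$ copies of the clock and shift representation. All that matters below is that each $\rho^k$ is a constant unitary matrix, and so commutes with $\sigma$. We set $\varpi^k=\rho^k\sigma^k$ for $k\in\Z^2$.

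\begin{theorem-definition}[\cite{Connes80,ConnesRieffel,Rieffel88}]\label{module-thm}
For $\xi,\omega\in\Sch$, set
\begin{equation*}
\delta_k\xi=\varpi^k\xi\quad\text{and}\quad\inner{\xi}{\omega}{\Hm}=\sum_{k\in\Z^2}\inner{\xi}{\varpi^k\omega}{2}\delta_k .
\end{equation*}
The series converges absolutely, and these operations extend to make the completion of $\Sch$ for the norm $\norm{\xi}{\Hm}=\norm{\inner{\xi}{\xi}{\Hm}}{\qt}^{1/2}$ a left Hilbert $\qt$-module. It is the \emph{Heisenberg module} $\Hm=\Hm_\theta^{p,q,d}$.
\end{theorem-definition}

\begin{remark}
In \cite{LatHeis}, the coefficient of $\delta_k$ is written $\inner{\varpi^k\xi}{\omega}{2}$. We use the form which is $\qt$-linear in $\xi$. The two differ by the automorphism $\delta_k\mapsto\delta_{-k}$, which preserves the norm, the trace and the seminorm $\Lip$ below, so the choice affects none of our estimates.
\end{remark}

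Reading off the coefficient of $\delta_0$, we find
\begin{equation}\label{trace-eq}
\norm{\xi}{2}^2=\tau\left(\inner{\xi}{\xi}{\Hm}\right)\leq\norm{\xi}{\Hm}^2 .
\end{equation}
Thus the inclusion of $\Sch$ in $L^2$ extends to a contraction on $\Hm$, for which \eqref{trace-eq} still holds. It is injective because $\tau$ is faithful, and we regard $\Hm$ as a subspace of $L^2$.

Conversely, the module norm can be recovered from the $L^2$ norm. Let $\mathcal{F}$ be the set of finite linear combinations $f$ of the $\delta_k$ with $\tau(ff^*)\leq1$. Each of them acts on $L^2$ as a bounded operator, through $\varpi$. The GNS representation of $\tau$ is faithful, so $\norm{b}{\qt}=\sup_{f\in\mathcal{F}}\tau(fbf^*)$ for $b\geq0$. Since $\tau(f\inner{\xi}{\xi}{\Hm}f^*)=\norm{f\xi}{2}^2$ by \eqref{trace-eq}, we get
\begin{equation}\label{bessel-eq}
\norm{\xi}{\Hm}=\sup_{f\in\mathcal{F}}\norm{f\xi}{2}\qquad(\xi\in\Sch).
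\end{equation}

\section{The Schr\"odinger representation on Heisenberg modules}

We need two facts about $\sigma$: it is compatible with the dual action, and it moves Schwartz functions at finite speed in $\Hm$.

\begin{notation}
For $w\in\R^2$, we write $e^{iw}=(e^{iw_1},e^{iw_2})\in\T^2$. We set $J(x,y)=(y,-x)$, and $\gamma^z=\beta^{e^{iw}}$ where $w=2\pi\eth Jz$. For $\xi\in\Sch$, we let $X\xi$ be the function $s\mapsto s\xi(s)$.
\end{notation}

\begin{lemma}\label{covariance-lemma}
For each $z\in\R^2$, the operator $\sigma^z$ restricts to an isometry of $\Hm$. For all $a\in\qt$ and $\xi,\omega\in\Hm$,
\begin{equation*}
\sigma^z(a\xi)=\gamma^z(a)\,\sigma^z\xi\quad\text{and}\quad\inner{\sigma^z\xi}{\sigma^z\omega}{\Hm}=\gamma^z\left(\inner{\xi}{\omega}{\Hm}\right).
\end{equation*}
\end{lemma}

\begin{proof}
Let $z=(x,y)$, $k=(n,m)$ and $c=\exp(2i\pi\eth(ny-mx))$. Then $\gamma^z\delta_k=c\,\delta_k$ and $\sigma^z\varpi^k=c\,\varpi^k\sigma^z$. For $\xi,\omega\in\Sch$, this is the first identity with $a=\delta_k$. It also gives $\inner{\sigma^z\xi}{\varpi^k\sigma^z\omega}{2}=c\inner{\xi}{\varpi^k\omega}{2}$, which is the second identity. Hence $\sigma^z$ is isometric on $\Sch$ for $\norm{\cdot}{\Hm}$. Its continuous extension to $\Hm$ agrees with the unitary $\sigma^z$ of $L^2$ by \eqref{trace-eq}, and both identities extend by linearity and continuity.
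\end{proof}

\begin{lemma}\label{speed-lemma}
If $\xi\in\Sch$ and $z=(x,y)\in\R^2$, then
\begin{equation*}
\norm{\sigma^z\xi-\xi}{\Hm}\leq2\pi|x|\norm{X\xi}{\Hm}+|\eth y|\norm{\xi'}{\Hm}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\eta=2i\pi xX\xi+\eth y\xi'\in\Sch$. Differentiation gives $\frac{d}{dt}(\sigma^{tz}\xi)(s)=(\sigma^{tz}\eta)(s)$. So $\sigma^z\xi-\xi=\int_0^1\sigma^{tz}\eta\,dt$ pointwise, and also in $L^2$, where the integrand is continuous. For $f\in\mathcal{F}$, Equation \eqref{bessel-eq} and Lemma \ref{covariance-lemma} yield
\begin{equation*}
\norm{f(\sigma^z\xi-\xi)}{2}\leq\int_0^1\norm{f\sigma^{tz}\eta}{2}dt\leq\norm{\eta}{\Hm}.
\end{equation*}
Taking the supremum over $f$, we obtain $\norm{\sigma^z\xi-\xi}{\Hm}\leq\norm{\eta}{\Hm}$.
\end{proof}

\section{Seminorms from the two actions}

We allow different norms on $\R^2$ for the algebra and for the module. The setting of \cite{LatHeis} is the case where they coincide.

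\begin{definition}\label{seminorm-def}
Let $\norm{\cdot}{\flat}$ and $\norm{\cdot}{\sharp}$ be norms on $\R^2$, and write $N(z)=2\pi|\eth|\norm{z}{\sharp}$. For $a\in\qt$ and $\xi\in\Hm$, set
\begin{equation*}
\Lip(a)=\sup_{w\neq0}\frac{\|\beta^{e^{iw}}a-a\|_{\qt}}{\norm{w}{\flat}}
\quad\text{and}\quad
\CDN(\xi)=\max\left\{\norm{\xi}{\Hm},\ \sup_{z\neq0}\frac{\norm{\sigma^z\xi-\xi}{\Hm}}{N(z)}\right\}.
\end{equation*}
Let $\kappa\geq1$ be the least number such that $\kappa^{-1}\norm{z}{\sharp}\leq\norm{Jz}{\flat}\leq\kappa\norm{z}{\sharp}$ for all $z\in\R^2$.
\end{definition}

The base space is provided by Rieffel's theorem.

\begin{theorem}[{\cite[Proposition 2.2 and Theorem 2.3]{Rieffel98}}]\label{rieffel-thm}
Let $\alpha$ be a strongly continuous ergodic action of a compact group $G$ on a unital C*-algebra $\A$, and let $\ell$ be a continuous length function on $G$. Then the seminorm $a\mapsto\sup_{g\neq1}\norm{\alpha^ga-a}{\A}/\ell(g)$ is densely defined, and the associated distance on the states of $\A$ induces the weak* topology.
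\end{theorem}

Our $\Lip$ is this seminorm for $\ell(t)=\min\{\norm{w}{\flat}:e^{iw}=t\}$. From its formula, it is lower semicontinuous, vanishes only on scalars, and satisfies $\Lip(a^*)=\Lip(a)$ and $\Lip(ab)\leq\norm{a}{\qt}\Lip(b)+\Lip(a)\norm{b}{\qt}$. In particular $\Lip(\Re a)$ and $\Lip(\Im a)$ are at most $\Lip(a)$, and $(\qt,\Lip)$ is a Leibniz quantum compact metric space.

\begin{proposition}\label{leibniz-prop}
The function $\CDN$ is a lower semicontinuous norm which dominates $\norm{\cdot}{\Hm}$ and is finite on $\Sch$. For all $a\in\qt$ and $\xi,\omega\in\Hm$,
\begin{align}
\CDN(a\xi)&\leq\norm{a}{\qt}\CDN(\xi)+\kappa\Lip(a)\norm{\xi}{\Hm},\label{leibniz1-eq}\\
\Lip\left(\inner{\xi}{\omega}{\Hm}\right)&\leq\kappa\left(\CDN(\xi)\norm{\omega}{\Hm}+\norm{\xi}{\Hm}\CDN(\omega)\right).\label{leibniz2-eq}
\end{align}
\end{proposition}

\begin{proof}
The function $\CDN$ is a supremum of continuous seminorms, one of which is $\norm{\cdot}{\Hm}$. It is finite on $\Sch$ by Lemma \ref{speed-lemma}. The substitution $w=2\pi\eth Jz$ shows that
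\begin{equation*}
\kappa^{-1}\Lip(a)\leq\sup_{z\neq0}\frac{\norm{\gamma^za-a}{\qt}}{N(z)}\leq\kappa\Lip(a).
\end{equation*}
By Lemma \ref{covariance-lemma},
\begin{align*}
\sigma^z(a\xi)-a\xi&=a(\sigma^z\xi-\xi)+(\gamma^za-a)\sigma^z\xi,\\
\gamma^z\left(\inner{\xi}{\omega}{\Hm}\right)-\inner{\xi}{\omega}{\Hm}&=\inner{\sigma^z\xi-\xi}{\sigma^z\omega}{\Hm}+\inner{\xi}{\sigma^z\omega-\omega}{\Hm}.
\end{align*}
Take norms, divide by $N(z)$, and use that $\sigma^z$ is an isometry. Together with $\norm{a\xi}{\Hm}\leq\norm{a}{\qt}\CDN(\xi)$, this gives \eqref{leibniz1-eq} and \eqref{leibniz2-eq}.
\end{proof}

The next proposition is not used later. It explains why the constant $\kappa$ cannot simply be dropped.

\begin{proposition}\label{counter-prop}
There exists $\lambda>0$ such that Condition (5) of Definition \ref{qvb-def} fails when both $\norm{\cdot}{\flat}$ and $\norm{\cdot}{\sharp}$ are the norm $(x,y)\mapsto\lambda|x|+|y|$.
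\end{proposition}

\begin{proof}
Fix $\xi\in\Sch$ with $\norm{\xi}{2}=1$, and let $C=\max\{\norm{\xi}{\Hm},\frac{1}{2\pi}\norm{\xi'}{\Hm}\}$. Choose an integer $m>4C^2$ and set $\omega=\delta_{0,m}\xi$. As $\varpi^{0,m}$ is a translation followed by a constant matrix, $\omega'=\delta_{0,m}\xi'$. Thus $\norm{\omega}{\Hm}=\norm{\xi}{\Hm}$ and $\norm{\omega'}{\Hm}=\norm{\xi'}{\Hm}$. Choose $\lambda$ so large that $\norm{X\xi}{\Hm}$ and $\norm{X\omega}{\Hm}$ are at most $\lambda|\eth|C$. Then $\CDN(\xi)\leq C$ and $\CDN(\omega)\leq C$ by Lemma \ref{speed-lemma}.

The coefficient of $\delta_{0,m}$ in $a=\inner{\omega}{\xi}{\Hm}$ is $\norm{\omega}{2}^2=1$. Hence, for all $y\in\R$,
\begin{equation*}
|e^{imy}-1|=\left|\tau\left(\delta_{0,m}^*(\beta^{(1,e^{iy})}a-a)\right)\right|\leq\Lip(a)|y|,
\end{equation*}
so $\Lip(a)\geq m$. Therefore $\max\{\Lip(\Re a),\Lip(\Im a)\}\geq\frac m2>2C^2\geq2\CDN(\omega)\CDN(\xi)$.
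\end{proof}

\section{Compactness of the unit ball from the trace}

It remains to prove that $B=\{\xi\in\Hm:\CDN(\xi)\leq1\}$ is compact. The following lemma is the key step. For $r>0$, let $U_r=\{e^{iw}:\norm{w}{\flat}\leq r\}$. This is a compact neighborhood of the identity of $\T^2$, so $\mu(U_r)>0$.

\begin{lemma}\label{key-lemma}
If $a\in\qt$ is positive and $r>0$, then
\begin{equation*}
\norm{a}{\qt}\leq r\Lip(a)+\frac{\tau(a)}{\mu(U_r)}.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $\Lip(a)<\infty$. For $t\in U_r$ we have $a\leq r\Lip(a)1+\beta^t(a)$. We average over $U_r$. Since $\beta^t(a)\geq0$ for every $t\in\T^2$, we may then enlarge the domain of integration and apply \eqref{average-eq}:
\begin{equation*}
0\leq a\leq r\Lip(a)1+\frac{1}{\mu(U_r)}\int_{\T^2}\beta^t(a)\,d\mu(t)=\left(r\Lip(a)+\frac{\tau(a)}{\mu(U_r)}\right)1.\qedhere
\end{equation*}
\end{proof}

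With $a=\inner{\xi}{\xi}{\Hm}$, Lemma \ref{key-lemma}, \eqref{leibniz2-eq} and \eqref{trace-eq} give
\begin{equation}\label{interpolation-eq}
\norm{\xi}{\Hm}^2\leq2\kappa r\,\CDN(\xi)^2+\frac{\norm{\xi}{2}^2}{\mu(U_r)}\qquad(\xi\in\Hm,\ r>0).
\end{equation}

We now recall the classical compactness criterion in $L^2$. The vector valued form follows from the scalar one, applied to each coordinate.

\begin{theorem}[Kolmogorov--Riesz, see \cite{HOH}]\label{KR-thm}
A bounded set $K\subseteq L^2$ is totally bounded if
\begin{equation*}
\lim_{h\to0}\,\sup_{\xi\in K}\norm{\xi(\cdot+h)-\xi}{2}=0\quad\text{and}\quad\lim_{R\to\infty}\,\sup_{\xi\in K}\int_{|s|>R}\norm{\xi(s)}{\C^d}^2ds=0 .
\end{equation*}
\end{theorem}

\begin{lemma}\label{compact-lemma}
The set $B$ is compact in $\Hm$.
\end{lemma}

\begin{proof}
Let $\xi\in B$. By \eqref{trace-eq}, we have $\norm{\xi}{2}\leq1$ and $\norm{\sigma^z\xi-\xi}{2}\leq N(z)$ for all $z$. The choices $z=(0,h/\eth)$ and $z=(x,0)$, with $x\neq0$, give
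\begin{equation*}
\norm{\xi(\cdot+h)-\xi}{2}\leq|h|\,N(0,1/\eth)
\quad\text{and}\quad
\int_\R\left|\frac{e^{2i\pi sx}-1}{x}\right|^2\norm{\xi(s)}{\C^d}^2ds\leq N(1,0)^2 .
\end{equation*}
Letting $x\to0$, Fatou's lemma yields $4\pi^2\int_\R s^2\norm{\xi(s)}{\C^d}^2ds\leq N(1,0)^2$. So $B$ satisfies the hypotheses of Theorem \ref{KR-thm}.

Every sequence in $B$ therefore has a subsequence $(\xi_j)$ which is Cauchy in $L^2$. Since $\CDN(\xi_j-\xi_l)\leq2$, Inequality \eqref{interpolation-eq} gives
\begin{equation*}
\limsup_{j,l\to\infty}\norm{\xi_j-\xi_l}{\Hm}^2\leq8\kappa r
\end{equation*}
for every $r>0$. Hence $(\xi_j)$ is Cauchy in $\Hm$. Its limit lies in $B$, because $\CDN$ is lower semicontinuous.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{main-thm}
Assume Hypothesis \ref{hyp}, and let $\Hm=\Hm_\theta^{p,q,d}$. Let $\norm{\cdot}{\flat}$ and $\norm{\cdot}{\sharp}$ be any norms on $\R^2$, and let $\Lip$, $\CDN$ and $\kappa$ be as in Definition \ref{seminorm-def}. Then $(\Hm,\inner{\cdot}{\cdot}{\Hm},\CDN,\qt,\Lip)$ satisfies Conditions (1), (2) and (3) of Definition \ref{qvb-def}, and for all $a\in\qt$ and $\xi,\omega\in\Hm$,
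\begin{gather*}
\CDN(a\xi)\leq\left(\norm{a}{\qt}+\kappa\Lip(a)\right)\CDN(\xi),\\
\max\left\{\Lip(\Re\inner{\xi}{\omega}{\Hm}),\Lip(\Im\inner{\xi}{\omega}{\Hm})\right\}\leq2\kappa\,\CDN(\xi)\CDN(\omega).
\end{gather*}
In particular, it is a Leibniz metrized quantum vector bundle whenever $\norm{(x,y)}{\sharp}=\norm{(y,-x)}{\flat}$ for all $(x,y)\in\R^2$. This includes the case of a single norm invariant under the quarter turn.
\end{theorem}

\begin{proof}
Condition (1) was deduced from Theorem \ref{rieffel-thm}, and Condition (2) is Theorem-Definition \ref{module-thm}. Condition (3) follows from Proposition \ref{leibniz-prop}, the density of $\Sch$ in $\Hm$, and Lemma \ref{compact-lemma}. The two inequalities follow from \eqref{leibniz1-eq} and \eqref{leibniz2-eq}, since $\norm{\cdot}{\Hm}\leq\CDN$. Under the last assumption $\kappa=1$, and they give Conditions (4) and (5).
\end{proof}

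\end{document}
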